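\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Perfect powers and the cyclotomic factor of $x^p+y^p$]{Perfect powers and the cyclotomic factor of a sum of two fifth or seventh powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x,y$ be coprime integers with $\max(|x|,|y|)>1$. We prove that $(x^5+y^5)/(x+y)$ is neither an $l$-th power nor five times one, for every prime $7\le l\le 31$. We prove the analogue for $(x^7+y^7)/(x+y)$ and $l=5,11,17,23$. For these pairs $(p,l)$ this solves $x^p+y^p=Cz^l$ simultaneously for all $C$ having no prime factor $\equiv 1\pmod p$. We also give criteria for general $p$ and $l$, one of them over $\Q(\sqrt5)$. The proofs use descent and $l$-adic integration on twisted quotients of the Fermat curve, together with Hilbert reciprocity. They need neither GRH nor modular forms.
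\end{abstract}

\maketitle

\section{Introduction}

Let $p,l\ge5$ be distinct primes and let $C$ be a non-zero integer. The generalized Fermat equation
\begin{equation}\label{eqn:ppl}
x^p+y^p=Cz^l,\qquad \gcd(x,y)=1,
\end{equation}
has been studied by many authors; see the survey \cite{RG}. For $C=1$, Dahmen and Siksek \cite{DS} showed that $xyz=0$ when $(p,l)$ is $(5,7)$, $(5,19)$ or $(7,5)$, and under GRH when it is $(5,11)$, $(5,13)$ or $(7,11)$. Stoll \cite{St} settled $p=5$ for $l\le19$, and under GRH for $l\le53$. As reported in \cite{AMP}, OpenAI has now announced a proof of Beal's conjecture \cite{OAI}, which would settle $C=1$ for all exponents. We have not seen that proof and do not use it. For various $C\ne1$ there are results by the modular method; see \cite{DF}, \cite{BCDF1}, \cite{BCDF2}, \cite{Fr}.

The proofs in \cite{DS} and \cite{St} write $x^p+y^p=(x+y)H_p(x,y)$ and use that both factors are $l$-th powers, up to powers of $p$. Here we assume nothing about $x+y$, and study
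\begin{equation}\label{eqn:norm}
H_p(x,y)=p^ez^l,\qquad \gcd(x,y)=1,\quad e\ge0 .
\end{equation}
A solution is \emph{trivial} if $x,y\in\{0,\pm1\}$. Beal's conjecture does not cover \eqref{eqn:norm}, which is sometimes called the strong Fermat--Catalan equation. The case $y=-1$, $e=0$ is the Nagell--Ljunggren equation, for which see \cite{BHM}. Mih\u{a}ilescu \cite{Mi1} obtained congruence restrictions on solutions of such equations by cyclotomic methods. His preprint \cite{Mi2} proposes a general nonexistence assertion for \eqref{eqn:norm}; we have not verified it, and like \cite{AMP} we do not use it.

\begin{thm}\label{thm:5}
Let $l$ be a prime with $7\le l\le31$. Then every solution of
\[
x^4-x^3y+x^2y^2-xy^3+y^4=5^ez^l
\]
in integers with $\gcd(x,y)=1$ is trivial.
\end{thm}

\begin{thm}\label{thm:7}
If $p=7$ and $l\in\{5,11,17,23\}$, then every integer solution of \eqref{eqn:norm} is trivial.
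\end{thm}

These theorems include all six pairs considered in \cite{DS}. A prime factor of $H_p(x,y)$ other than $p$ is $\equiv1\pmod p$ and does not divide $x+y$, so we obtain the following.

\begin{cor}
Let $(p,l)$ be as in Theorem~\ref{thm:5} or Theorem~\ref{thm:7}. If $C$ has no prime factor $\equiv1\pmod p$, then every integer solution of \eqref{eqn:ppl} has $x,y\in\{0,\pm1\}$.
\end{cor}

The method is not confined to small exponents. Write $h_n^-$ for the relative class number of the $n$-th cyclotomic field, and $\varphi=(1+\sqrt5)/2$.

\begin{thm}\label{thm:SG}
Let $l\ge7$ be a prime such that $10l+1$ is prime and $l\nmid h^-_{5l}$, or let $l\in\{19,29\}$. Let $x,y\in\Z[\varphi]$ be coprime. If $H_5(x,y)$ is the product of a unit, a power of $5$ and an $l$-th power in $\Z[\varphi]$, then
\[
x/y\in\{0,\ \infty,\ 1,\ -1,\ \varphi^2,\ \varphi^{-2}\}.
\]
\end{thm}

For $b\in\Z$ and $t\in\F_l^*$ put $T_n=t^n-t^{-n}$ and
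\[
G_b(t)=\sum_{\substack{0<k<l\\ k\equiv b\ (p)}}\frac{T_{k-1}}k-\sum_{\substack{0<k<l\\ k\equiv -b\ (p)}}\frac{T_{k-1}}k .
\]

\begin{thm}\label{thm:general}
Let $l>p\ge5$ be primes and $\zeta$ a primitive $p$-th root of unity. Suppose that
\begin{enumerate}
\item[(i)] $l\nmid h^-_{pl}$;
\item[(ii)] $1+\zeta$ is not an $l$-th power in any completion of $\Q(\zeta)$ above $l$;
\item[(iii)] the $G_b$ with $b\not\equiv0,\pm l\pmod p$ have no common zero in $\F_l^*\setminus\{\pm1\}$.
\end{enumerate}
Then every integer solution of \eqref{eqn:norm} is trivial.
\end{thm}

We expect these conclusions to hold without the side conditions, but we cannot prove this; see Section~\ref{sec:limits}.

The proofs have two steps. One is to show that a solution is congruent modulo $l$ to a known one. For this we use $l$-adic congruences, auxiliary primes in the manner of Sophie Germain, and reciprocity in the manner of Furtw\"angler. The other step is to show that such a congruence forces equality. The idea of replacing knowledge of a Mordell--Weil group by a comparison of local and global divisibility comes from McCallum's treatment of the second case of Fermat's Last Theorem \cite{Mc2}, from Poonen and Stoll \cite{PS}, and from \cite{St}. What we add is a closed formula for the descent map at an $l^n$-th part of a small divisor (Lemma~\ref{lem:local}). Applied to a whole family of Fermat quotients, it produces a non-zero rational function with too many zeros. Apart from the class numbers in Table~\ref{table:h}, all computations are small enough to be checked by hand.

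\section{Preliminaries}

Throughout, $\zeta$ and $\omega$ are primitive $p$-th and $l$-th roots of unity, and
\[
\theta=\zeta+\zeta^{-1},\qquad K=\Q(\theta),\qquad L=\Q(\zeta),\qquad M=L(\omega).
\]
Let $c$ be complex conjugation on $M$, and let $\tau$ be the automorphism of $M$ that inverts $\zeta$ and fixes $\omega$. On $L$ they agree, and are denoted by a bar. An element of a number field is a \emph{pseudo-unit} if it generates the $l$-th power of a fractional ideal. The roots of unity in $L$ are $l$-th powers in $L$.

By $\Omega$ we denote a finite unramified extension of $\Q_l$, enlarged whenever convenient, and by $\OO$ its ring of integers. For $x\in\OO^*$ choose $y$ with $y^l\equiv x\pmod l$, and define $\lambda(x)\in\OO/l$ by
\[
x\equiv y^l(1+l\lambda(x))\pmod{l^2}.
\]
Then $\lambda$ is a homomorphism whose kernel is $\OO^{*l}$. Two $l$-th powers in $\OO^*$ that agree modulo $l$ agree modulo $l^2$. In the same way we define $\lambda(x)\in\OO_L/l$ for $x\in L$ prime to $l$.

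\subsection{Class groups}

We shall work under the following hypotheses.
\begin{enumerate}
\item[(A)] No ideal class of $M$ of order $l$ is inverted by both $\tau$ and $c$.
\item[(B)] $1+\zeta$ is not an $l$-th power in any completion of $L$ above $l$.
\end{enumerate}
Hypothesis (B) is invariant under the Galois group. It says that $\lambda(\theta)\ne0$ for every embedding $L\to\Omega$. The next lemma is a form of the reflection principle.

\begin{lem}\label{lem:class}
Assume {\rm(A)}. Let $x\in M^*$ be a pseudo-unit with $x\cdot\tau x\in M^{*l}$. If $x\cdot cx\in M^{*l}$, or if $M(x^{1/l})/M$ is unramified, then $x\in M^{*l}$. In particular, a pseudo-unit $x\in L^*$ with $x\bar x\in L^{*l}$ lies in $L^{*l}$.
\end{lem}

\begin{proof}
Suppose that $x\cdot cx\in M^{*l}$, and write $(x)=\mathfrak a^l$. By (A), $\mathfrak a$ is principal, so we may take $x$ to be a unit. Modulo $l$-th powers, $x^2$ equals the root of unity $x/cx$, and so equals some $\omega^i$. As $\tau$ fixes $\omega$ and inverts the class of $x$, this class is trivial.

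Now suppose that $M(x^{1/l})/M$ is unramified. Then $x\cdot cx$ defines a Kummer character of the class group, which is inverted by both $\tau$ and $c$. By (A) it is trivial, and we are in the first case. The last assertion follows because $l\nmid[M:L]$.
\end{proof}

If $l\nmid h^-_{pl}$ then (A) holds, and the class number of $M$ is prime to $l$ by \cite[Theorem 10.11]{Wa}. Table~\ref{table:h} lists the relative class numbers we need; see the tables in \cite{Wa}.

\begin{table}[ht]
\caption{Relative class numbers}\label{table:h}
\begin{tabular}{c|l||c|l}
$n$ & $h_n^-$ & $n$ & $h_n^-$\\ \hline
35 & $1$ & 115 & $3\cdot331\cdot45013$\\
55 & $2\cdot5$ & 119 & $3^4\cdot5^3\cdot13\cdot97^2$\\
65 & $2^6$ & 145 & $2^{14}\cdot281\cdot421\cdot757$\\
77 & $2^8\cdot5$ & 155 & $2^9\cdot3^4\cdot5^2\cdot631\cdot129121$\\
85 & $5\cdot17\cdot73$ & 161 & $3^2\cdot11\cdot67^3\cdot22111\cdot25873$\\
95 & $2^2\cdot13\cdot19\cdot109$ & &
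\end{tabular}
\end{table}

\begin{lem}\label{lem:AB}
Hypotheses {\rm(A)} and {\rm(B)} hold in Theorems~\ref{thm:5}--\ref{thm:general}. Moreover $l\nmid h^-_{pl}$, except when $p=5$ and $l\in\{17,19\}$.
\end{lem}

\begin{proof}
The last statement is read off from Table~\ref{table:h}. Suppose that $l\nmid h^-_{pl}$ and $p\in\{5,7\}$. The unit $\theta$ belongs to a fundamental system of units of $K$, so it is not an $l$-th power in $M$. Hence $M(\theta^{1/l})/M$ ramifies, and $\theta$ is not an $l$-th power at some prime of $K$ above $l$. For $p=5$ this gives (B), since the conjugate of $\theta$ is $-1/\theta$. In Theorem~\ref{thm:7} it gives (B) since $l$ is inert in $K$. In Theorem~\ref{thm:general}, (B) is assumed.

Let $p=5$ and $l\in\{17,19\}$. Then (B) follows from $\varphi^{18}+1=34\sqrt5\,\varphi^9$ and $\varphi^{18}-1=76\varphi^9$. Since $l^2\nmid h^-_{5l}$, for (A) it suffices that $l$ divides the relative class number of $K(\omega)$, the fixed field of $\tau$. Let $\psi$ be the quadratic character modulo $5$ and $\chi$ the Teichm\"uller character modulo $l$. For odd $n$,
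\[
B_{1,\psi\chi^n}=\frac15\sum_{b=1}^{l-1}\chi(b)^n\sum_{j=0}^4j\,\psi(b+lj).
\]
For $(l,n)=(17,13)$ this is $\equiv2(3^{13}+8^{13}-4^{13})\equiv0\pmod l$. For $(l,n)=(19,7)$ it is $\equiv2(3^7+8^7-6^7-1)\equiv0\pmod l$. Now apply the analytic class number formula.
\end{proof}

\subsection{Initial factorizations}

Call $t\in\PP^1(K)$ \emph{admissible} if all the ratios
\begin{equation}\label{eqn:ratios}
(t-\zeta^i)/(t-\zeta^j),\qquad 1\le i,j\le p-1,
\end{equation}
are pseudo-units of $L$. The \emph{type} of $t$ is the family of their classes in $L^*/L^{*l}$. At $t=0,\infty,\pm1$ the ratios are units.

If $x,y\in\OO_K$ are coprime and satisfy \eqref{eqn:norm} up to a unit, then $t=-x/y$ is admissible. Indeed, the factors $x+\zeta^iy$ are pairwise coprime away from $1-\zeta$. As $x+y$ has even valuation at $1-\zeta$, their valuations there are all $0$ or all $1$.

\begin{lem}\label{lem:basic}
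Assume {\rm(A)} and {\rm(B)}. Let $t,t'$ be admissible and let $\fl$ be a prime of $L$ above $l$.
\begin{enumerate}
\item[(a)] Each $(t-\zeta^i)/(t-\zeta^{-i})$ is an $l$-th power in $L$.
\item[(b)] The ratios \eqref{eqn:ratios} are units at $\fl$.
\item[(c)] If $t\equiv t'\pmod\fl$ in $\PP^1$, then $t\equiv t'\pmod{\fl^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:class}. If (b) fails then $t\equiv\zeta^i\pmod{\fl^l}$ for some $i\not\equiv0\pmod p$. Hence
\[
\frac{t-\zeta^{3i}}{t-\zeta^{-3i}}\equiv\frac{-\zeta^{4i}}{1+\zeta^{2i}}\pmod{\fl^2},
\]
which contradicts (a) and (B). For (c), note that $(t-\zeta)/(t-\zeta^{-1})$ is a coordinate on $\PP^1$ over the local ring at $\fl$. Its values at $t$ and $t'$ are congruent $l$-th powers of units.
\end{proof}

\subsection{Descent on Fermat quotients}\label{sec:descent}

Let $1\le a\le l-2$ and $\kappa\in\OO_K^*$. Let $J$ be the Jacobian of the curve
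\[
\mathcal C:\quad \kappa w^l=u^a(1-u),
\]
which has genus $(l-1)/2$. The automorphism $w\mapsto\omega w$ gives an action of $\Z[\omega]$ on $J$. The kernel of $1-\omega$ has order $l$, and is generated by the $K$-rational point $T=[(0,0)-(1,0)]$. For a field $k\supset K$, evaluating $u$ on divisors gives a homomorphism
\[
\delta:J(k)\to k^*/k^{*l},
\]
compatible with Galois action and with field extension. If $\omega\in k$, its kernel is $(1-\omega)J(k)$. This is Faddeev's descent; see \cite{Mc1} and \cite{Sch}.

The equation of $\mathcal C$ shows that $\delta(T)^a=\kappa$. It also shows that $u$ is a pseudo-unit at every point with $u\neq 0,\infty$ over a number field. Taking norms, $\delta(J(k))$ consists of classes of pseudo-units when $k$ is a number field.

\section{Solutions close to a trivial solution}

The purpose of this section is to prove the following.

\begin{prop}\label{prop:rigid}
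Assume {\rm(A)} and {\rm(B)}. Let $t$ be admissible, of the same type as $t_0\in\{0,\infty,1,-1\}$. Suppose that $l>p$, or that $(p,l)=(7,5)$ and $t\in\PP^1(\Q)$.
\begin{enumerate}
\item[(a)] If $t\equiv t_0\pmod l$, then $t=t_0$.
\item[(b)] Let $p=5$, $l\ge11$, $l\nmid h^-_{5l}$ and $t_0=\infty$. If $t$ is congruent to $0$ or to $\infty$ modulo each prime above $l$, then $t\in\{0,\infty\}$.
\end{enumerate}
\end{prop}

\subsection{Dividing a small divisor}

Fix an embedding $K\to\Omega$, and suppose that $\mu:=\lambda(\kappa)$ is non-zero. Put
\[
v=\frac u{u-1},\qquad Z=\frac1{a+v},\qquad f(Z)=Z(aZ-1)((a+1)Z-1).
\]
Writing $F=u^a(1-u)$, we have
\begin{equation}\label{eqn:coord}
u=\frac{aZ-1}{(a+1)Z-1},\quad F=\frac{Z(aZ-1)^a}{((a+1)Z-1)^{a+1}},\quad
\frac{\dd F}F=\frac{\dd Z}{f(Z)},\quad \frac{\dd u}u=Z\frac{\dd F}F .
\end{equation}
Call a point of $\mathcal C$ \emph{ordinary} if $Z$ is integral and $f(Z)$ is a unit; equivalently, if $u$, $1-u$ and $a+v$ are units. The affine model of $\mathcal C$ is smooth at the reduction of such a point, and $w$ is a coordinate on its residue disc. Within that disc, integrals of regular differentials are computed termwise; see \cite{MP}.

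Let $P_0=(u_0,w_0)\in\mathcal C(\Omega)$ be ordinary, and let $Z_0$ be the residue of $Z(P_0)$. For $d\in\OO/l$ define
\begin{equation}\label{eqn:Psi}
U=\frac d\mu\Bigl(1-\frac{Z_0^{1/l}}{Z_0}\Bigr),\qquad
\Psi(d,u_0)=U-U^l+f(Z_0)\Bigl(\frac d{Z_0}\Bigr)^l .
\end{equation}
Note that $\Psi$ is $\F_l$-linear in $d$.

\begin{lem}\label{lem:local}
Let $P\in\mathcal C(\Omega)$ satisfy $u(P)\equiv u_0(1+l^{n+1}d)\pmod{l^{n+2}}$, where $n\ge1$. After enlarging $\Omega$, there is an $R\in J(\Omega)$ such that $l^nR-[P-P_0]$ is torsion, $\delta(R)$ is the class of a unit, and $X=\lambda(\delta(R))/\mu$ satisfies
\[
X-X^l=\Psi(d,u_0).
\]
\end{lem}

\begin{proof}
For an ordinary point, let $s$ be the $l$-th root of the residue of $Z$. For a divisor $D=\sum n_jQ_j$ of degree $0$ supported on ordinary points of $\mathcal C(\Omega)$, put $m_D(h)=\sum n_jh(s(Q_j))$ for polynomials $h$. We first express the integrals over $D$, and also $\delta(D)$, in terms of $m_D$.

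\emph{Step 1: integrals.} For $0<k<l$ let $k'$ be the least positive residue of $ka$ modulo $l$. Consider the $(l-1)/2$ values of $k$ with $k+k'<l$, and put
\[
Y_k=w^ku^{(k'-ka)/l}((a+1)Z-1),\qquad p_k(Z)=Z^k(aZ-1)^{k'}((a+1)Z-1)^{l-k-k'}.
\]
Then $Y_k^l=\kappa^{-k}p_k(Z)$, and the differentials
\[
\nu_k=Y_k\frac{\dd w}w=\frac1l\,w^ku^{(k'-ka)/l}\frac{\dd u}{u(1-u)}
\]
form the usual basis of regular differentials on $\mathcal C$. Let $\partial=f(Z)\,\dd/\dd Z$. Since $p_k/F^k$ is the $l$-th power of a monomial in $aZ-1$ and $(a+1)Z-1$, we have $\partial p_k/p_k=k+lq_k$ with $q_k\in\Z[Z]$. Hence $\dd(Y_kG)=(kG+l(q_k+\partial)G)\nu_k$ for any function $G$ of $Z$. It follows that
\[
I_k=Y_k\sum_{i\ge0}(-l)^ik^{-i-1}(q_k+\partial)^i(1)
\]
is a primitive of $\nu_k$, convergent where $|Z|\le1$.

The points $\omega^iQ_j$, for $0\le i<l$, lie in one residue disc, and $\sum_iI_k(\omega^iQ_j)=0$. The divisor $\sum_{i,j}n_j\,\omega^iQ_j$ is principal. Therefore
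\[
l\int_D\nu_k=\sum_{i,j}n_j\int_{\omega^iQ_j}^{Q_j}\nu_k=l\sum_jn_jI_k(Q_j).
\]
The residue of $Y_k$ is $\kappa^{-k/l}p_k(s)$. So in $\OO/l$ we obtain
\begin{equation}\label{eqn:int}
\int_D\nu_k=k^{-1}\kappa^{-k/l}\,m_D(p_k).
\end{equation}

\emph{Step 2: the descent map.} Write $Z=\tilde s^{\,l}+lZ_1$ with $\tilde s$ a lift of $s$. For $b\in\{a,a+1\}$ let $E_b(s)=(bs^l-1-(bs-1)^l)/l\in\Z[s]$. Then $\lambda(Z)=Z_1/Z$ and $\lambda(bZ-1)=(bZ_1+E_b(s))/(bZ-1)$. By \eqref{eqn:coord},
\begin{align*}
\lambda(F)&=\frac{Z_1}{f(Z)}+\frac{aE_a(s)}{aZ-1}-\frac{(a+1)E_{a+1}(s)}{(a+1)Z-1},\\
\lambda(u)&=\frac{ZZ_1}{f(Z)}+\frac{E_a(s)}{aZ-1}-\frac{E_{a+1}(s)}{(a+1)Z-1}.
\end{align*}
A value of $Z$ lifts to $\mathcal C(\Omega)$ exactly when $\lambda(F)=\mu$. Solving for $Z_1$, we see that every $s\in\OO/l$ with $f(s)\ne0$ comes from an ordinary point. Eliminating $Z_1$ gives $\lambda(u)=\mu s^l+E(s)$, where
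\[
E(s)=E_{a+1}(s)-E_a(s)=\bigl(s^l+(as-1)^l-((a+1)s-1)^l\bigr)/l .
\]
Thus
\begin{equation}\label{eqn:delta}
\lambda(\delta(D))=m_D(\mu s^l+E).
\end{equation}
We note that $E(0)=E(1/a)=0$, and that $E'(s)=(s^l-s)/f(s)$ in characteristic $l$.

\emph{Step 3: choice of $D$.} Put $s_0=Z_0^{1/l}$ and $\rho=f(s_0)d/Z_0$, and choose $y\in\overline\F_l$ with $y-y^l=\rho^l$. On polynomials of degree at most $l$ define
\[
m(h)=\rho\,h'(s_0)+ay\bigl(h(1/a)-h(0)\bigr).
\]
Then $m(1)=0$ and $m(s^l)=y=(\rho+y)^l=m(s)^l$. By Newton's identities there is a monic polynomial of degree $l$ over $\overline\F_l$ whose roots have power sums $m(s),\dots,m(s^{l-1})$. Its constant term is arbitrary, so we may assume that it is prime to $f$. Lift its roots to ordinary points, and subtract $l$ times another ordinary point. The resulting divisor $D$ has $m_D=m$ in degrees at most $l$.

The polynomial $p_k$ vanishes at $0$ and $1/a$, and $p_k'=kp_k/f$ in characteristic $l$. So \eqref{eqn:int} and \eqref{eqn:delta} give
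\[
\int_D\nu_k\equiv Y_k(P_0)\,d/Z_0\pmod l,\qquad \lambda(\delta(D))=\mu(y+U).
\]
On the other hand $w(P)/w_0\equiv1+l^nd/Z_0\pmod{l^{n+1}}$ by \eqref{eqn:coord}. Hence
\begin{equation}\label{eqn:approx}
l^{-n}\int_{P_0}^P\nu_k\equiv\int_D\nu_k\pmod l\qquad\text{for all }k.
\end{equation}

\emph{Step 4: correction.} The $p_k$ are linearly independent over $\overline\F_l$, having different orders at $0$. So there are $(l-1)/2$ ordinary points $Q_i$ for which $\det(Y_k(Q_i))$ is a unit. For $x_i\in\OO$, let $Q_i'$ be the point in the disc of $Q_i$ with $w(Q_i')=w(Q_i)(1+lx_i)$, and put $D'=\sum(Q_i'-Q_i)$. Then $u(Q_i')\equiv u(Q_i)\pmod{l^2}$, so $\delta(D')=1$. Moreover $l^{-1}\int_{D'}\nu_k$ is a convergent power series in the $x_i$ that is congruent to $\sum_iY_k(Q_i)x_i$ modulo $l$. By Hensel's lemma we can choose the $x_i$ so that \eqref{eqn:approx} becomes an equality for $D+D'$.

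Take $R=[D+D']$. All integrals vanish on $l^nR-[P-P_0]$, so this point is torsion. Finally $X=y+U$ satisfies $X-X^l=\rho^l+U-U^l=\Psi(d,u_0)$.
\end{proof}

\subsection{From local to global divisibility}

\begin{lem}\label{lem:global}
Suppose that $\lambda(\kappa)\ne0$ for every embedding $L\to\Omega$. Suppose either that $\varepsilon=-1$ and {\rm(A)} holds, or that $\varepsilon=1$, $p=5$ and $l\nmid h^-_{5l}$. Let $R\in J(L)$ satisfy $\tau R=\varepsilon R$, and let $n\ge0$. Assume that for every embedding $L\to\Omega$ there is an $R_\Omega\in J(\Omega)$ such that $R-l^nR_\Omega$ is torsion. Then each $\delta(R_\Omega)$ is a power of $\kappa$ in $\Omega^*/\Omega^{*l}$.
\end{lem}

\begin{proof}
Replace each group $J(k)$ by its $l$-adic completion $\hat J(k)$, and allow $R\in\hat J(L)$. As $\delta(T)$ is not an $l$-th power in $\Omega(\omega)$, the point $T$ is not divisible by $1-\omega$ over that field. So $T$ generates the torsion subgroup of $\hat J(\Omega(\omega))$.

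If $\varepsilon=-1$, then $\delta(R)=1$ by Lemma~\ref{lem:class}. If $\varepsilon=1$ and $p=5$, the classes of pseudo-units of $L$ form a group of order $l$, which is generated by $\kappa$. Subtracting a multiple of $T$ from $R$, we may again assume that $\delta(R)=1$. Now $R-l^nR_\Omega$ is a multiple of $T$, and applying $\delta$ proves the lemma for $n=0$. For $n\ge1$, applying $\delta$ shows that $R=l^nR_\Omega$. By induction it is enough to find $R'\in\hat J(L)$ with $R=lR'$ and $\tau R'=\varepsilon R'$.

Let $\Delta=\Gal(M/L)=\Gal(\Omega(\omega)/\Omega)$. Choose $\pi\in\Z_l[\omega]$ with $\pi^{l-1}=-l$. Then $\Delta$ acts on $\pi$ through a character $\chi:\Delta\to\Z_l^*$ of order $l-1$. Suppose that $R=\pi^jR_j$, where $R_j\in\hat J(M)$ and $0\le j<l-1$. Since $l\nmid[M:K]$, we may apply a projector and assume that $\tau R_j=\varepsilon R_j$ and that $\Delta$ acts on $R_j$ through $\chi^{-j}$. The local point
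\[
R_j+\pi^{l-1-j}l^{n-1}R_\Omega
\]
is killed by $\pi^j$ and lies in the $\chi^{-j}$-eigenspace. It is zero: this is clear for $j=0$, and for $j>0$ it holds because $\Delta$ fixes $T$. Thus the pseudo-unit $\delta(R_j)$ is an $l$-th power in $\Omega(\omega)$ for every embedding, and its $l$-th root generates an unramified extension of $M$. This extension is trivial, by Lemma~\ref{lem:class} if $\varepsilon=-1$, and because the class number of $M$ is prime to $l$ if $\varepsilon=1$. Hence $R_j\in\pi\hat J(M)$.

After $l-1$ steps and a final projection we have $R=-lR_{l-1}$, with $R_{l-1}\in\hat J(L)$ and $\tau R_{l-1}=\varepsilon R_{l-1}$.
\end{proof}

\subsection{Varying the curve}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Replacing $t$ by $1/t$, we may assume that $t_0\ne0$. We use the identity
\[
\theta\,\frac{t-\zeta}{\zeta t-1}+\Bigl(-\zeta^{-2}\,\frac{t-\zeta^3}{t-\zeta^{-1}}\Bigr)=1 .
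\]
Let $u$ be the first summand if $t_0=\pm1$, and the second if $t_0=\infty$. Let $u_0$ be its value at $t_0$. Thus $u_0=\mp\theta$ and $u\bar u=\theta^2$ if $t_0=\pm1$. If $t_0=\infty$ then $u_0=-\zeta^{-2}$, and the value of $u$ at $t=0$ is $\bar u_0$. In all cases $u_0$ and $1-u_0$ are units.

For $1\le a\le l-2$, choose $\kappa\in\OO_K^*$ such that $u_0^a(1-u_0)/\kappa$ is a root of unity. As $t$ and $t_0$ have the same type, there are points $P,P_0\in\mathcal C(L)$ above $u,u_0$. For an embedding $L\to\Omega$, let $v$ now denote the residue of $u_0/(u_0-1)$. We have
\[
\mu=\lambda(\kappa)=a\lambda(u_0)+\lambda(1-u_0).
\]
Call $a$ \emph{good} if $\mu\ne0$ and $a+v\ne0$ for every embedding.

Suppose that the conclusion fails. Take $\varepsilon=-1$ in (a) and $\varepsilon=1$ in (b), and put
\[
R=[P-P_0]+\varepsilon[\bar P-\bar P_0].
\]
In (b), interchange $P_0$ and $\bar P_0$ at those embeddings where $t\equiv0$; this does not change $R$. By Lemma~\ref{lem:basic}(c) there is a largest $n\ge1$ such that, at every embedding,
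\[
u\equiv u_0(1+l^{n+1}d),\qquad \bar u\equiv\bar u_0(1+l^{n+1}\bar d)\pmod{l^{n+2}}
\]
for some $d,\bar d\in\OO/l$. Fix an embedding at which $d\ne0$. None of these choices depends on $a$.

For good $a$, apply Lemma~\ref{lem:local} to $P$ and $\bar P$ at every embedding, and then apply Lemma~\ref{lem:global}. If $X,\bar X$ are the two quantities given by Lemma~\ref{lem:local} at our fixed embedding, we find that $X+\varepsilon\bar X\in\F_l$. Therefore
\begin{equation}\label{eqn:key}
\Psi(d,u_0)+\varepsilon\Psi(\bar d,\bar u_0)=0\qquad\text{for every good }a.
\end{equation}
Written out in terms of $a\in\F_l$, formula \eqref{eqn:Psi} reads
\begin{equation}\label{eqn:rational}
\Psi(d,u_0)=\frac{d\,(v^{1/l}-v)}{\mu\,(a+v^{1/l})}-\frac{d^l(v-v^l)}{\mu^l(a+v)}+\frac{d^l\,v(v-1)(a+v^l)}{(a+v)^3}.
\end{equation}
Here $\mu^l=a\lambda(u_0)^l+\lambda(1-u_0)^l$, and we regard the right side as a rational function of $a$. If $v\in\F_l$, it equals $d^lv(v-1)/(a+v)^2$. Otherwise it has a pole of order exactly $3$ at $a=-v$.

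\emph{The case $t_0=\pm1$, $l>p$.} Here $\bar u_0=u_0$ and $\bar d=-d$, so \eqref{eqn:key} says that $\Psi(d,u_0)=0$. By (B), $\mu$ has degree $1$ in $a$. Each prime of $K$ above $l$ therefore excludes at most one value of $a$ through $\mu=0$, and at most one through $a+v=0$.

If $l\equiv\pm1\pmod p$, then $v\in\F_l$ and $\Psi$ has no zeros. But $l\ge2p-1$, so there are at least $l-2-(p-1)>0$ good values. If $l\not\equiv\pm1\pmod p$, then $v\notin\F_l$. The function \eqref{eqn:rational} is non-zero, has a denominator of degree at most $6$, and vanishes at least twice at infinity. So it has at most $4$ finite zeros. If $\mu$ has a root in $\F_l$, then $\mu^l$ is proportional to $\mu$ and there are at most $3$. When $l$ is inert in $K$, the number of good values is $l-2\ge5$ if $\mu$ has no such root, and $l-3\ge4$ if it has one. Otherwise $l>p\ge11$, and there are at least $l-2-(p-1)/4>4$ good values. Each case is contradictory.

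\emph{The case $t_0=\infty$, $l>p$, $l\ge11$.} Here $\mu=\lambda(\theta)$ is a non-zero constant. The value of $v$ belonging to $\bar u_0$ is $\bar v=1-v$, and $\bar v\ne v$. If $l\equiv1\pmod p$, then $v\in\F_l$ and \eqref{eqn:key} has at most $2$ solutions, whereas at least $l-2-(p-1)\ge p$ values are good. Otherwise $v\notin\F_l$ and all $l-2\ge9$ values are good. The left side of \eqref{eqn:key} then has a triple pole at $-v$, has a denominator of degree at most $8$, and vanishes at infinity. So it has at most $7$ finite zeros, a contradiction.

\emph{The remaining cases.} These are $(p,l)=(5,7)$ with $t_0=\infty$, and $(p,l)=(7,5)$. In both, $l$ is inert in $L$ and $\varepsilon=-1$. Take $a=1$ if $t_0=\pm1$, and $a=(l-1)/2$ if $t_0=\infty$. The values of $\mu$ below show that $a$ is good. Put $\eta=\zeta-\zeta^{-1}$ and $d_0=d-\bar d$. If $t_0=\infty$, then $Z_0=-2\theta/\eta$ changes sign under conjugation and $f$ is odd modulo $l$, so that $\Psi(\,\cdot\,,\bar u_0)=\Psi(\,\cdot\,,u_0)$. In all cases, then, \eqref{eqn:key} becomes $\Psi(d_0,u_0)=0$. Expanding $u$ at $t_0$, we see that $d_0$ is a non-zero multiple of
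\[
\theta^2\eta\quad(t_0=\infty),\qquad \eta/(\theta\mp2)\quad(t_0=\pm1).
\]
The multiplier lies in $\OO_K/l$, and in $\F_l$ if $t$ is rational.

For $(p,l)=(5,7)$ take $\theta=1/\varphi$. Then $\mu=-2\sqrt5$, and \eqref{eqn:Psi} gives
\[
\Psi(d_0,u_0)=\frac\varphi{\sqrt5}\,d_0-\frac{6+\sqrt5}{\sqrt5\,\varphi^4}\,d_0^7 .
\]
The two coefficients have norms $3$ and $5$ in $\F_7$. So $\Psi=0$ would give $d_0^{48}=2$, whereas $d_0^{49}=\bar d_0=-d_0$.

For $(p,l)=(7,5)$ we compute modulo $5$, using
\[
\theta^3=1+2\theta-\theta^2,\qquad \theta^5=\theta^2-2,\qquad \eta^5=-\theta\eta,\qquad \lambda(\theta)=\theta+2 .
\]
The results are in Table~\ref{table:75}. In each row $\Psi\ne0$, which completes the proof.
\end{proof}

\begin{table}[ht]
\caption{The case $(p,l)=(7,5)$}\label{table:75}
\begin{tabular}{c|c|c|c|c}
$t_0$ & $d_0$ & $\mu$ & $U/\eta$ & $\Psi(d_0,u_0)/\eta$\\ \hline
$\infty$ & $\theta^2\eta$ & $2+\theta$ & $3+3\theta+4\theta^2$ & $4\theta+2\theta^2$\\
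$1$ & $\eta/(\theta-2)$ & $2+\theta+4\theta^2$ & $2+3\theta+4\theta^2$ & $4+4\theta+\theta^2$\\
$-1$ & $\eta/(\theta+2)$ & $4+2\theta+2\theta^2$ & $2\theta+4\theta^2$ & $4+\theta^2$
\end{tabular}
\end{table}

\section{Proof of Theorems~\ref{thm:7} and~\ref{thm:general}}

\begin{lem}\label{lem:G}
Assume {\rm(A)} and {\rm(B)}. Let $t\in\Q$ be admissible and prime to $l$. Then $G_b(t)=0$ for all $b\not\equiv0,\pm l\pmod p$.
\end{lem}

\begin{proof}
Put $\Lambda(X)=\sum_{k=1}^{l-1}X^k/k$. Then $1-X^l-(1-X)^l\equiv l\Lambda(X)\pmod{l^2}$. Using Lemma~\ref{lem:basic}(b), we get
\[
\lambda(1-\zeta^lt)=\frac{\Lambda(\zeta t)-\lambda(t)\zeta^lt}{1-\zeta^lt}
\]
in $\OO_L/l$. By Lemma~\ref{lem:basic}(a) this is equal to its conjugate. Clearing denominators gives
\[
\sum_{k=1}^{l-1}\frac{T_{k-1}}k(\zeta^k-\zeta^{-k})=\lambda(t)(\zeta^l-\zeta^{-l}).
\]
Now $\lambda(t)\in\F_l$, and the $\zeta^b-\zeta^{-b}$ with $0<b<p/2$ are linearly independent over $\F_l$.
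\end{proof}

Table~\ref{table:G} gives one $G_b$ in each case that we need, simplified by $T_{l-1-n}=-T_n$. It also lists the values $G_b(g^j)$ for $1\le j\le(l-3)/2$, where $g$ is a primitive root modulo $l$. As $G_b(1/t)=-G_b(t)$, this accounts for all $t\in\F_l^*\setminus\{\pm1\}$.

\begin{table}[ht]
\caption{The functions $G_b$}\label{table:G}
\begin{small}
\begin{tabular}{c|c|l|c|l}
$(p,l)$ & $b$ & $G_b$ & $g$ & values\\ \hline
$(5,11)$ & 2 & $6T_1+7T_2+7T_3+3T_4$ & $2$ & $0,3,10,10$\\
$(5,17)$ & 1 & $T_1-2T_3+3T_5+3T_6$ & $3$ & $16,13,5,3,14,16,8$\\
$(5,23)$ & 1 & $-11T_2-6T_3-6T_4+4T_5$ & $-2$ & $22,15,21,3,5,$\\
 & & $\quad+10T_7+5T_8+5T_9-2T_{10}$ & & $16,18,7,4,12$\\ \hline
$(7,5)$ & 3 & $-T_1$ & $2$ & $1$\\
$(7,11)$ & 1 & $4T_3$ & $2$ & $4,5,5,4$\\
$(7,17)$ & 1 & $-8T_2+4T_4-3T_5-2T_7$ & $3$ & $9,14,5,8,2,5,15$\\
$(7,23)$ & 1 & $T_1-8T_3-4T_5$ & $-2$ & $7,21,22,15,10,$\\
 & & $\quad+3T_7+3T_8-7T_{10}$ & & $16,5,10,11,16$
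\end{tabular}
\end{small}
\end{table}

\begin{proof}[Proof of Theorems~\ref{thm:7} and~\ref{thm:general}]
By Lemma~\ref{lem:AB}, hypotheses (A) and (B) hold and the class number of $M$ is prime to $l$. Condition (iii) holds in Theorem~\ref{thm:7} by Table~\ref{table:G}. Let $t=-x/y$. By Lemmas~\ref{lem:G} and~\ref{lem:basic}(c), we have $t\equiv t_0\pmod{l^2}$ for some $t_0\in\{0,\infty,\pm1\}$. Divide any ratio \eqref{eqn:ratios} by its value at $t_0$. The quotient is a pseudo-unit congruent to $1$ modulo $l^2$, so its $l$-th root generates an unramified extension of $M$. It is therefore an $l$-th power in $M$, and hence in $L$. Thus $t$ and $t_0$ have the same type, and $t=t_0$ by Proposition~\ref{prop:rigid}(a).
\end{proof}

\section{Proof of Theorems~\ref{thm:5} and~\ref{thm:SG}}

In this section $p=5$ and $l$ is as in Theorem~\ref{thm:5} or Theorem~\ref{thm:SG}. So (A) and (B) hold. We take $\varphi=1+\theta=1/\theta$, and use the coordinate
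\[
r=\frac{\zeta^2t-1}{\zeta^2-t}.
\]
It identifies $\PP^1(K)$ with $\{r\in L:r\bar r=1\}$, and sends $\zeta,\zeta^2,\zeta^3,\zeta^4$ to $\varphi,\infty,0,\theta$. Up to constant units, the ratios \eqref{eqn:ratios} generate the same group as $r$, $\varphi-r$ and $\varphi r-1=r(\varphi-\bar r)$. Every pseudo-unit of $L$ is a power of $\varphi$ times an $l$-th power. So a point is admissible if and only if
\[
r\in L^{*l}\qquad\text{and}\qquad\varphi-r\in\varphi^kL^{*l}\quad\text{for some }k\in\Z/l\Z,
\]
and its type is determined by $k$. We call the following six admissible points \emph{special}.
\[
\begin{array}{c|cccc}
t & 1 & \infty,\ 0 & -\varphi^{\mp2} & -1\\ \hline
r & 1 & -\zeta^2,\ -\zeta^{-2} & \zeta^{\pm1} & -1\\ \hline
k & -1 & 0 & 1 & 2
\end{array}
\]
The involution $r^*=(\varphi r-1)/(r-\varphi)$ satisfies $(\varphi-r)(\varphi-r^*)=\varphi$. It preserves admissibility, replaces $k$ by $1-k$, and permutes the special points.

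\begin{prop}\label{prop:first}
If $10l+1$ is prime or $l=29$, then every admissible point is congruent to a special point modulo each prime above $l$.
\end{prop}

\begin{prop}\label{prop:second}
An admissible point that is congruent to a special point modulo each prime above $l$ is special.
\end{prop}

These propositions imply Theorem~\ref{thm:SG}. Since $71$, $131$, $191$ and $311$ are prime, they also imply Theorem~\ref{thm:5} for $l=7,13,19,29,31$. For $l=11,17,23$ and rational $t$, the hypothesis of Proposition~\ref{prop:second} holds by Lemma~\ref{lem:G} and Table~\ref{table:G}. Indeed, the only zeros in the table are $t=2^{\pm1}$ for $l=11$, and these are the roots of $t^2+3t+1$, the minimal polynomial of $-\varphi^{\pm2}$. It remains to prove the two propositions.

\subsection{An auxiliary prime}

\begin{lem}\label{lem:aux}
If $10l+1$ is prime or $l=29$, then every admissible point has $k\in\{-1,0,1,2\}$.
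\end{lem}

\begin{proof}
Let $q=Nl+1$, where $N=10$, or $N=50$ if $l=29$. Reduce modulo a prime of $L$ above $q$; for $q=1451$ take the one with $\zeta\mapsto545$ and $\varphi\mapsto1169$. We have $\varphi^N\ne1$ in $\F_q$, since $\varphi^{10}-1=11\varphi^5$, and $\varphi^{50}=1085$ in $\F_{1451}$. Both $r$ and $r^*$ are $l$-th powers. Neither reduces to $0$ or $\infty$, for the other would then reduce to $\varphi^{\pm1}$. So $r^N=r^{*N}=1$ in $\F_q$.

Let $l=29$, and put $m=-rr^*$ and $m'=-r^*/r$. Then
\[
2-m-1/m=\varphi^2(2-m'-1/m'),\qquad (m/m')^{25}=1 .
\]
The element $20$ has order $25$ in $\F_{1451}$. For $0\le i\le12$, the numbers $c_i=20^i+20^{-i}$ are
\[
2,\ 673,\ 215,\ 373,\ 1242,\ 1168,\ 1282,\ 1175,\ 149,\ 434,\ 282,\ 722,\ 990 .
\]
The equation $2-c_i=\varphi^2(2-c_j)$ holds only for $(i,j)=(0,0),(10,5)$, and $2+c_i=\varphi^2(2+c_j)$ never holds. Thus $m^5=m'^5=1$. So for every $l$ under consideration we have $r^{10}=r^{*10}=1$ in $\F_q$.

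If the residue of $r$ is not special, then neither is that of $r^*$. Each factor in the identity
\[
(\sqrt5-r-1/r)(\sqrt5-r^*-1/r^*)=1
\]
is then $(3\sqrt5\pm1)/2$, which forces $q\le11$. So $r$ has the residue of a special point. As $\varphi$ is not an $l$-th power in $\F_q$, the two points have the same value of $k$.
\end{proof}

\subsection{Hilbert reciprocity}

For $\alpha\in L$, define $\iota(\alpha)\in\OO_L/l=\prod_\fl\OO_L/\fl$ as follows. Its component at $\fl$ is $0$ if $\alpha\equiv1\pmod\fl$, and is the residue of $(1+\alpha)/(1-\alpha)$ otherwise. Let $\Tr$ be the trace from $\OO_L/l$ to $\F_l$. For a prime $\fq$ of $L$, let $(\,,)_\fq$ be the product of the Hilbert symbols of order $l$ at the primes $\fQ\mid\fq$ of $M$. This product is trivial on $L^*\times L^*$, since there its values are fixed by $\Gal(M/L)$.

\begin{lem}\label{lem:symbol}
Let $\alpha,\beta\in L$, with $\beta$ prime to $l$.
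\begin{enumerate}
\item[(a)] With a fixed sign, $\prod_{\fl\mid l}(\beta,1-\omega\alpha)_\fl=\omega^{\pm\Tr(\lambda(\beta)(\iota(\alpha)-1))/2}$.
\item[(b)] Let $\fq\nmid l$ and $\ord_\fq\beta=0$. Then $(\beta,1-\omega\alpha)_\fq=1$ if $\alpha^l\not\equiv1\pmod\fq$, or if $l\mid\ord_\fq(1-\alpha^l)$, or if $\beta$ is an $l$-th power modulo $\fq$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use the standard formula for the pairing of the unit groups $U^{l-1}$ and $U^1$ of $L_\fl(\omega)$; see \cite[Chapter XV, \S3]{Se}. It states that, for integral $y$, the symbol $(\beta,1-(\omega-1)y)_\fl$ is $\omega^{\pm1}$ raised to the trace of the residue of $\lambda(\beta)y$. If $\alpha\not\equiv1$, we divide $1-\omega\alpha$ by $1-\alpha\in L$ and obtain $y=\alpha/(1-\alpha)$. If $\alpha\equiv1$, we may replace $1-\omega\alpha$ by $1-\omega$. Now $(1-\omega)^2=\omega(\omega+\omega^{-1}-2)$. The last factor pairs trivially with $\beta$, because both are fixed by the automorphism of $L_\fl(\omega)/L_\fl$ that inverts $\omega$. So the formula holds with $y=-1/2$.

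(b) The symbols are tame. If $\alpha$ is not integral at $\fq$, then $(1-\omega\alpha)/\alpha$ is a unit at each $\fQ$. Otherwise $\ord_\fQ(1-\omega\alpha)$ is $0$ or $\ord_\fq(1-\alpha^l)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
By Lemma~\ref{lem:aux} and the involution, we may assume that $k\in\{-1,0\}$. Put $g=\varphi^{-k}(\varphi-r)$. This is an $l$-th power, and it is prime to $l$ by Lemma~\ref{lem:basic}(b). If $k=-1$, then $r\bar g=\varphi(\varphi-g)$ is also an $l$-th power. If $k=0$, then so are $r=\varphi-g$ and $r\bar g=\varphi(1-g)$. Let
\[
\Xi=\{-1,\ \zeta^{\pm1},\ -\zeta^{\pm2}\}\ \ \text{if }k=-1,\qquad
\Xi=\{-1,\ \zeta^{\pm1},\ -\zeta^{\pm1}\}\ \ \text{if }k=0 .
\]
We have $\varphi+1=\varphi^2$, $\varphi-\zeta=-\zeta^2\varphi$, $\varphi+\zeta^2=-\zeta^3$ and $1+\zeta=-\zeta^3\varphi$. So substituting any $\xi\in\Xi$ for $g$ turns one of the above $l$-th powers into $\varphi$, $\varphi^2$ or $\varphi^3$, up to a root of unity. Consequently $\varphi$ is an $l$-th power modulo every prime at which $g\equiv\xi$. No such prime $\fl$ lies above $l$, since the congruence would then hold modulo $\fl^2$, contrary to (B).

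Write $g/\xi=\alpha^l$, and apply the product formula to $(\varphi,1-\omega\alpha)$. By Lemma~\ref{lem:symbol}(b), only the primes above $l$ contribute. Since $\varphi$ has norm $-1$, hypothesis (B) shows that $\lambda(\varphi)\in\F_l^*\sqrt5$. So Lemma~\ref{lem:symbol}(a) gives $\Tr(\sqrt5\,\iota(\alpha))=0$, and applying Frobenius gives $\Tr(\sqrt5\,\iota(g/\xi))=0$. With $n=g\bar g$, this says that
\[
\frac{1-n}{1+n-\xi\bar g-\bar\xi g}\in\F_l\subset\OO_K/l\qquad(\xi\in\Xi).
\]
In particular $1-n$ is zero or a unit in $\OO_K/l$.

Suppose that it is a unit, and put $V=(1+n)/(1-n)$ and $W=(g+\bar g)/(1-n)$. Adding the reciprocals of the expressions for $\xi$ and $\bar\xi$, we get $2V-(\xi+\bar\xi)W\in\F_l$. Here $\xi+\bar\xi$ runs through $\{-2,\theta,1+\theta\}$ or $\{-2,\theta,-\theta\}$. In either case both $W$ and $\theta W$ lie in $\F_l$. Hence $W=0$ and $V\in\F_l$. But $r\bar r=1$ reads
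\begin{equation}\label{eqn:circle}
\varphi^{k+1}(g+\bar g)=\varphi+\varphi^{2k}n .
\end{equation}
So $n=-\varphi^{1-2k}$, and $V$ is $-\theta$ or $-\theta^3=1-2\theta$. Neither lies in $\F_l$.

Therefore $n\equiv1\pmod l$. By \eqref{eqn:circle}, $g+\bar g\equiv2$ if $k=-1$, and $g+\bar g\equiv\varphi$ if $k=0$. Modulo each prime above $l$ we thus have $g\equiv1$ or $g\equiv-\zeta^{\pm2}$ respectively. That is, $r\equiv1$ or $r\equiv-\zeta^{\mp2}$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
By Lemma~\ref{lem:basic}(c), each congruence holds modulo the square of the prime. By (B), every special point that occurs has the same value of $k$ as our point. Using the involution, we may assume that $k\in\{-1,0\}$. If the same special point occurs at all primes, we apply Proposition~\ref{prop:rigid}(a). Otherwise $k=0$, the prime $l$ splits in $K$, and $t\equiv0$ at one prime of $K$ above $l$ while $t\equiv\infty$ at the other. Proposition~\ref{prop:rigid}(b) excludes this unless $l=19$.

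Let $l=19$, and write $\varphi-r=\alpha^{19}$. Then $1-\alpha^{19}=\theta(\varphi r-1)$ is a pseudo-unit. At the two primes above $19$ we have $\alpha\equiv-\zeta^2$ and $\alpha\equiv-\zeta^{-2}$, in some order. Since $\sqrt5\equiv\pm9$ at these primes, and $\sqrt5\,\iota(-\zeta^2)=-5\iota(\zeta)$, we find that
\[
\iota(\alpha)=\pm9\,\iota(\zeta).
\]

Let $\beta=2+\zeta$, a prime element of norm $11$. Let $\alpha_1$ be the tenth root of unity, or $0$, or $\infty$, that is congruent to $\alpha$ modulo $\beta$. If $\alpha_1=\infty$, read $1-\omega\alpha_1$ as $\omega$ and $\iota(\alpha_1)$ as $-1$; the proof of Lemma~\ref{lem:symbol}(a) still applies. As $\F_{11}$ contains no primitive $19$-th root of unity, the tame symbols $(\beta,1-\omega\alpha)$ and $(\beta,1-\omega\alpha_1)$ agree at the prime $(\beta)$. Both are trivial at all other primes not above $19$, the first by Lemma~\ref{lem:symbol}(b) and the second because its entries are units there. The product formula now gives
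\begin{equation}\label{eqn:19}
\Tr(\lambda(\beta)\iota(\alpha))=\Tr(\lambda(\beta)\iota(\alpha_1)).
\end{equation}
The binomial theorem yields
\[
(2+\zeta^{-1})^{19}\equiv2+\zeta+19(9+15\zeta+3\zeta^2+2\zeta^3+6\zeta^4)\pmod{19^2},
\]
and so $\lambda(\beta)=8\zeta+10\zeta^2+3\zeta^4$. The right side of \eqref{eqn:19} is then as follows.
\[
\begin{array}{c|cccc}
\alpha_1 & \pm1 & -\zeta^{\pm2} & 0,\ \infty & \zeta^{\pm1},\ \zeta^{\pm2},\ -\zeta^{\pm1}\\ \hline
\text{value up to sign} & 0 & 1 & 2 & 6
\end{array}
\]
The left side is $\pm9\cdot6=\mp3$ in $\F_{19}$, a contradiction.
\end{proof}

\section{The remaining hypotheses}\label{sec:limits}

We have not solved \eqref{eqn:norm} for all exponents, or even for a set of primes $l$ that is known to be infinite. For $l>p$, the first pairs not covered by Theorems~\ref{thm:5} and~\ref{thm:7} are $(5,37)$ and $(7,13)$. There are two separate obstacles. Without (A), the proof of Lemma~\ref{lem:global} may meet an unramified Kummer class, and local divisibility then need not give global divisibility. Without an auxiliary prime or condition (iii), we cannot show that a solution has the type of a known one.

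\end{document}
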